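\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\mchi}{m_{\chi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\keV}{\,\mathrm{keV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\cm}{\,\mathrm{cm}}

\begin{document}
\title{A Warped Candidate for the LZ 248 keV Event that Fixes the Kaluza--Klein Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $248\keV$ nuclear recoil seen by LUX-ZEPLIN (LZ) may be inelastic dark matter (DM) scattering. Lee and Randall obtained the required mass splitting from a warped extra dimension, using a new anomalous $U(1)$ with two adjustable couplings. We show that this force can be dispensed with. In the $SO(5)\times U(1)_X$ warped model of the Higgs boson, a brane fermion and one bulk spinor give inelastic DM with no free mediator coupling. We derive its Majorana splitting, the mass gap to its charged partner, and its annihilation rate in closed form, with the Kaluza--Klein (KK) towers summed. For any warp factor, the tree-level neutron cross section is $G_F^2\mu_n^2(1-\kappa_V)^2/8\pi$, where $\kappa_V$ is the Higgs coupling to $W$ and $Z$ relative to the Standard Model, and the effect of the KK tower on annihilation obeys a two-sided bound. The relic abundance therefore determines the KK scale. For $\mchi=1\TeV$ and representative top-quark profiles, the first KK vector lies at $6.3$--$7.4\TeV$ and $1-\kappa_V=1.0$--$1.4\%$. A splitting of $250\keV$ then gives $0.6$--$1.1$ LZ events. The excited state decays before recombination, and a Higgs factory can test the interpretation.
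\end{abstract}

\maketitle

\textbf{Introduction.}---In an exposure of $2.84$ tonne-years, the LUX-ZEPLIN (LZ) experiment has found one nuclear recoil at $248\pm23\pm23\keV$, with a global significance of $2.6\sigma$~\cite{LZ}. A hard recoil with no soft ones is characteristic of inelastic dark matter (iDM), in which a state $\chi_1$ of mass $\mchi$ scatters into a state $\chi_2$ heavier by $\delta$~\cite{TSW}. The thermal Higgsino was an early candidate~\cite{Higgsino,DiMauro}, but it is in tension with solar neutrino limits~\cite{PR} and with the empty high-energy sideband~\cite{Rodd}. A weaker interaction and a smaller $\delta$ avoid both problems. One then has two small numbers to explain, $\delta/\mchi\sim10^{-7}$ and a cross section some four orders of magnitude below that of the Higgsino.

Lee and Randall~\cite{LR} explained the first in a Randall--Sundrum (RS) geometry~\cite{RS}, using a Majorana mass on the UV brane as in Ref.~\cite{Cui}. For the second they introduced a bulk $U(1)_x$ acting on quarks and on the dark matter (DM). Its two couplings are free, so the DM data do not determine the Kaluza--Klein (KK) scale, and its mixed anomalies need a separate cancellation.

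That model also relies on kinetic mixing for the decay $\chi_2\to\chi_1\nu\bar\nu$. Below the $Z'$ mass, however, kinetic mixing gives the operator $\bar\chi\gamma^\mu\chi\,\partial^\nu B_{\mu\nu}$. This reaches neutrinos only through the $Z$, with a factor $q^2/m_Z^2\le\delta^2/m_Z^2$ in the amplitude, as is familiar for dark photons~\cite{Batell}. The lifetime in Ref.~\cite{LR} omits this factor. Higher-order effects such as a transition dipole may still remove $\chi_2$, but they were not computed there.

In this Letter we keep the warped origin of $\delta$ and remove the $U(1)_x$. We work in the minimal warped model in which the Higgs is the fifth component of a gauge field, dual to a composite Higgs with decay constant $f$~\cite{ACP,CDP}. The DM is an electroweak singlet in a doublet of the custodial $SU(2)_R$, which that model already contains. Its scattering, its annihilation and the decay of $\chi_2$ are then all controlled by $f$.

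Several ingredients have appeared before. Agashe and Servant studied warped DM that interacts through the $SU(2)_R$ gauge bosons~\cite{AS}. Funatsu \emph{et al.} used an $SO(5)$ spinor as Dirac DM with a suppressed $Z$ coupling, resonant annihilation, and an order-of-magnitude estimate of the charged mass gap~\cite{Funatsu}. For the LZ event, a reduced $Z$ coupling has been obtained from singlet--doublet mixing, with two masses equal to a few parts in $10^4$~\cite{LY}, and from a higher-dimensional operator~\cite{CDS}. Closest to our work, Buttazzo \emph{et al.} showed that stable resonances of $SO(5)/SO(4)$ composite Higgs models can be thermal iDM for this event~\cite{Buttazzo}. We do not claim the link to Higgs compositeness as new.

Our contribution is a five-dimensional model that determines quantities which are matching coefficients in a four-dimensional effective theory. These are the Majorana splitting, the sign and size of the charged mass gap, the annihilation form factor, and the tree-level elastic Higgs coupling. We also bound the form factor for an arbitrary warp factor, which shows that the resulting value of $f$ depends little on the geometry.

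We begin with the model and its spectrum. We then compute the LZ rate as a function of $f$, fix $f$ from the relic abundance, and examine the remaining constraints.

\textbf{Warped inelastic dark matter.}---The metric is $ds^2=a(z)^2(dx^2-dz^2)$ on $z_0\le z\le z_1$. Unless stated otherwise $a=1/kz$, $z_0=1/k$ and $z_1=1/M$, with $M=ke^{-L}$ and $L=\pi kR$. We take $k/M_{\rm Pl}=0.05$ as in Ref.~\cite{LR}.

The bulk electroweak group is $SO(5)\times U(1)_X$. It is broken to $SU(2)_L\times SU(2)_R\times U(1)_X$ on the IR brane and to $SU(2)_L\times U(1)_Y$ on the UV brane, with $Y=T_R^3+X$. We neglect brane kinetic terms for the gauge fields, so the bulk couplings follow from the measured ones:
\begin{equation}\label{eq:match}
g_5^2k=g^2L\,,\qquad \zeta\equiv\frac{g_{5X}^2}{g_5^2}=\frac{g'^2}{g^2-g'^2}\,.
\end{equation}
Standard Model (SM) fermions lie in tensor representations of $SO(5)$. All except $t_R$ and the third quark doublet $q_L$ are localized near the UV brane~\cite{CDP}.

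We add two fields with $X=-1/2$. One is a Dirac fermion $(\chi,\chi^c)$ on the IR brane in the $(\mathbf1,\mathbf2)$ of $SU(2)_L\times SU(2)_R$, with components $\chi^0$ and $\chi^-$. The other is a bulk fermion $(S,S^c)$ in the spinor $\mathbf4=(\mathbf2,\mathbf1)+(\mathbf1,\mathbf2)$. In terms of canonically normalized left-handed Weyl fields, the mass terms are
\begin{align}\label{eq:action}
-\mathcal L={}&S^c\Big(\partial_z+\frac cz\Big)S+\frac d2\,S_NS_N\,\delta(z-z_0)\nonumber\\
&+\chi^c\big(m_0\chi+\lambda\sqrt M\,S_{(\mathbf1,\mathbf2)}\big)\delta(z-z_1)+\mathrm{h.c.}\,,
\end{align}
with $0<c<1/2$. Here $S_N$ is the SM singlet in $S$. The other three components of $S$ vanish at $z_0$, and the remaining boundary conditions follow from varying Eq.~\eqref{eq:action}.

The center of $\mathrm{Spin}(5)$ acts as $-1$ on $\chi$ and $S$ and trivially on the SM. It allows the Majorana term, and we retain it as a discrete gauge symmetry on the UV brane, which makes the DM stable. The new spectrum is vector-like under the SM, so it adds no four-dimensional anomaly. The equal and opposite brane anomalies of $S$ are cancelled by a local Chern--Simons term, since all gauge fields propagate in the bulk.

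The Higgs vacuum value is a Wilson-line angle $\theta=\langle h\rangle/f$. We remove $A_z$ by a gauge transformation that is trivial on the IR brane. In the spinor representation, with couplings absorbed into $W=W^a\tau^a/2$ and $B$, the UV value of the gauge field becomes
\begin{equation}\label{eq:wilson}
U^\dagger\begin{pmatrix}W&0\\0&B\tau^3/2\end{pmatrix}U\,,\quad
U=\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\\[2pt]-\sin\frac\theta2&\cos\frac\theta2\end{pmatrix}.
\end{equation}
The UV conditions on $S$ are rotated in the same way.

We first find the spectrum. Integrating the first term of Eq.~\eqref{eq:action} by parts leaves $-S_N^cS_N+\frac d2S_N^2$ at $z_0$, and eliminating $S_N(z_0)$ turns this into $-(S_N^c)^2/2d$ (cf.\ Ref.~\cite{AHV}). We treat this term as a perturbation. Without it, all four components of $S$ vanish at $z_0$. That condition is invariant under $U$, so the unperturbed masses do not depend on $\theta$, and the light state lies entirely in the $(\mathbf1,\mathbf2)$.

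In units $M=1$, the profiles of this state are
\begin{equation}
S=\sqrt z\,J_{c+1/2}(xz)\,,\qquad S^c=\sqrt z\,J_{c-1/2}(xz)\,,
\end{equation}
with $x=\mchi/M$, up to terms of order $e^{-(1+2c)L}$. The brane equations are $S^c(z_1)=-\lambda\chi^c$, $m_0\chi^c=\mchi\chi$ and $m_0\chi+\lambda S(z_1)=\mchi\chi^c$. They give
\begin{equation}
m_0^2-\mchi^2=\lambda^2M\mchi\,\rho\,,\qquad \rho\equiv\frac{J_{c+1/2}(x)}{J_{c-1/2}(x)}\,.
\end{equation}
By Lommel's integral, the squared norm of the $(\chi^c,S^c)$ wave function is $\mathcal N J_{c-1/2}^2(x)/\lambda^2$, where
\begin{equation}
\mathcal N=1+\frac{\lambda^2}2\Big[1+\rho^2+(1-2c)\frac\rho x\Big]\,.
\end{equation}
The neutral component has $S_N^c(z_0)=\cos\frac\theta2\,\sqrt{z_0}\,J_{c-1/2}(xz_0)$. The perturbation gives this chirality a Majorana mass of magnitude $S_N^c(z_0)^2/d$ divided by the squared norm. A Majorana mass for one chirality splits a Dirac fermion by the same amount, so
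\begin{equation}\label{eq:delta}
\delta=\frac{\lambda^2M}{d}\,e^{-2cL}\,\frac{\cos^2(\theta/2)}{\mathcal N\,\mathcal J^2}\,,
\end{equation}
where $\mathcal J=\Gamma(c+\frac12)(x/2)^{1/2-c}J_{c-1/2}(x)$. This holds to first order in $e^{-2cL}/d$ and to all orders in $\lambda$ and $x$. For small $\lambda$, $x$ and $\theta$ it reduces to the formula of Refs.~\cite{Cui,LR}, with $\lambda^2/d=\mu^2/(kd_{\rm UV})$.

Below we find $M=2.8\TeV$, and hence $L=31.4$, for $\mchi=1\TeV$. Our benchmark $\delta=250\keV$ then follows from $d=1$, $\lambda^2=0.05$ and $c\simeq0.212$. The DM masses depend on $\theta$ only through $\delta$, so the tree-level elastic Higgs coupling is suppressed by $\delta/\mchi$.

We next derive the $Z$ coupling, for arbitrary $a(z)$. Define
\begin{equation}
u(z)=\frac1I\int_{z_0}^z\frac{dz'}{a(z')}\,,\qquad I=\int_{z_0}^{z_1}\frac{dz'}{a(z')}\,,
\end{equation}
so that $u=z^2/z_1^2$ in RS. At zero momentum a gauge profile obeys $\partial_z(a\,\partial_zA)=0$ and is linear in $u$. The off-diagonal blocks of Eq.~\eqref{eq:wilson} must vanish at $z_1$, so they have profile $1-u$. Their gradient energy gives the standard relations~\cite{ACP}
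\begin{equation}\label{eq:f}
v=f\sin\theta\,,\quad \kappa_V=\cos\theta\,,\quad f^2=\frac2{g_5^2I}\,,
\end{equation}
where $v=246\GeV$ and $\kappa_V$ is the $hVV$ coupling relative to the SM. In RS, $f=2M/(g\sqrt L)$.

The diagonal blocks and the $X$ field obey Neumann conditions at $z_1$ and are flat. Any normalized state in the $(\mathbf1,\mathbf2)_{-1/2}$ therefore couples to
\begin{equation}
\sin^2\tfrac\theta2\;W+\tfrac12\cos^2\tfrac\theta2\;B\tau^3-\tfrac12B\,,
\end{equation}
whatever its profile or chirality. Setting $\tau^3=+1$ gives
\begin{equation}\label{eq:Z}
\mathcal L\supset\frac{ig}{2\cos\theta_W}\,\sin^2\frac\theta2\;Z_\mu\,\bar\chi_1\gamma^\mu\chi_2\,.
\end{equation}
This is the coupling of the coset construction~\cite{CCWZ}, and the derivation shows that mixing with the KK tower leaves it unchanged. Diagonal couplings are of order $\delta/\mchi$. There is also no tree-level charge radius, because the photon has a common profile in $T_L^3$, $T_R^3$ and $X$ at every momentum.

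Finally, $\chi^0$ must be lighter than $\chi^-$, with which it is degenerate at tree level up to $\delta$. We work at leading order in $\theta$ and $\lambda$. Each gauge propagator is the sum of a part with a Dirichlet condition at $z_0$ and a part from exchange of the UV boundary field. The first respects $SU(2)_R$ and shifts both masses equally. The second couples to hypercharge, which only $\chi^-$ carries. At Euclidean momentum $p$ the boundary field has profile
\begin{equation*}
pz\left[K_1(pz)+I_1(pz)\frac{K_0(pz_1)}{I_0(pz_1)}\right],
\end{equation*}
which equals $1/I_0(p/M)$ at $z_1$. The on-shell self-energy then gives
\begin{equation}\label{eq:gapint}
\Delta m=\int\!\frac{d^4p}{(2\pi)^4}\,\frac{2\mchi(p^2+2p_4^2)}{p^4+4\mchi^2p_4^2}\;\frac{g'^2}{p^2I_0^2(p/M)}\,.
\end{equation}
The integral is finite and positive, so the lightest state is neutral.

To evaluate it, note that replacing $I_0^{-2}$ by $\Lambda^2/(p^2+\Lambda^2)$ gives the Pauli--Villars mass shift of QED. For $\mchi\ll M$ the two integrals agree when $\Lambda=2e^{-\gamma_E}M$, because $\int_\epsilon^\infty dy/(yI_0^2)=K_0(\epsilon)/I_0(\epsilon)\to\ln(2e^{-\gamma_E}/\epsilon)$. Up to corrections of relative order $\mchi^2/M^2$,
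\begin{equation}\label{eq:gap}
\Delta m=\frac{3g'^2\mchi}{16\pi^2}\left[\ln\frac{4M^2}{\mchi^2}-2\gamma_E+\frac12\right].
\end{equation}
This is $7\GeV$ at the benchmark.

\textbf{The LZ event.}---Equation~\eqref{eq:Z} is the Higgsino coupling multiplied by $\sin^2(\theta/2)=(1-\kappa_V)/2$. Light quarks couple only to the boundary fields. The inelastic cross section on a neutron is therefore
\begin{equation}\label{eq:sumrule}
\sigma_n=\frac{G_F^2\mu_n^2}{8\pi}\,(1-\kappa_V)^2=\frac{\mu_n^2}{64\pi f^4\cos^4(\theta/2)}\,,
\end{equation}
where $\mu_n$ is the DM--neutron reduced mass. At tree level this relation holds for any warp factor and is independent of $c$, $d$ and $\lambda$.

For an exposure $\mathcal E$ and local density $\rho_\chi$, the expected number of events is
\begin{equation}\label{eq:rate}
N=\frac{\mathcal E\rho_\chi\sigma_nQ_W^2}{2\mchi\mu_n^2}\int dE_R\,F^2(E_R)\,\eta(v_{\min})\,.
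\end{equation}
Here $F$ is the Helm form factor~\cite{LS} and $v_{\min}=(m_AE_R/\mu_A+\delta)/\sqrt{2m_AE_R}$, with $\mu_A$ the DM--nucleus reduced mass. We represent xenon by $A=131.3$, $m_A=122.3\GeV$ and weak charge $Q_W=74.8$. In the tail of a truncated Maxwellian, the mean inverse speed is
\begin{equation}
\eta=\frac{\operatorname{erf}b-\operatorname{erf}w-\frac2{\sqrt\pi}(b-w)e^{-b^2}}{2v_E\big[\operatorname{erf}b-\frac2{\sqrt\pi}be^{-b^2}\big]}\,,\quad w<b\,,
\end{equation}
with $b=v_{\rm esc}/v_0$ and $w=(v_{\min}-v_E)/v_0$. We use $(v_0,v_{\rm esc},v_E)=(238,544,250)\,$km/s, $\rho_\chi=0.3\GeV/\mathrm{cm}^3$, and unit efficiency up to $270\keV$.

\begin{table}[t]
\caption{The integrand of Eq.~\eqref{eq:rate} for $\mchi=1\TeV$, at the centers of $20\keV$ bins. The speed of light is set to one. The Helm radius is $5.84\,$fm and the skin thickness is $0.9\,$fm.}
\label{tab:rate}
\begin{ruledtabular}
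\begin{tabular}{cccc}
$E_R$ [keV]&$10^3F^2$&$\eta$ ($\delta=250\keV$)&$\eta$ ($\delta=300\keV$)\\ \hline
60&24.6&0.01&0\\
80&2.32&0.97&0\\
100&0.21&2.75&0.00\\
120&2.12&4.64&0.20\\
140&3.33&6.27&0.59\\
160&3.26&7.50&1.02\\
180&2.46&8.32&1.41\\
200&1.51&8.79&1.72\\
220&0.75&8.95&1.94\\
240&0.27&8.87&2.08\\
260&0.05&8.62&2.13
\end{tabular}
\end{ruledtabular}
\end{table}

At $\mchi=1\TeV$ the prefactor in Eq.~\eqref{eq:rate} is $0.144\keV^{-1}$ for $\sigma_n=10^{-43}\cm^2$. Summing Table~\ref{tab:rate} gives integrals of $2.03\keV$ and $0.28\keV$, so
\begin{equation}\label{eq:N}
N=\frac{\sigma_n}{10^{-43}\cm^2}\times
\begin{cases}0.29\,,&\delta=250\keV\,,\\0.040\,,&\delta=300\keV\,.\end{cases}
\end{equation}
As a check, an isoscalar cross section of $6.5\times10^{-43}\cm^2$ (with $Q_W\to A$) gives $0.8$ events at $300\keV$, in line with the one event at $297\keV$ found in Ref.~\cite{DiMauro}.

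By Eq.~\eqref{eq:sumrule}, one event at $\delta=250\keV$ corresponds to $f=1.5\TeV$. We now determine $f$ independently from freeze-out.

\textbf{Relic abundance.}---The freeze-out temperature is about $40\GeV$, so $\chi^0$ and $\chi^-$ coannihilate. Decays and inverse decays through a virtual $W$, with width $\sim10^{-12}\GeV$, keep them in chemical equilibrium. We evaluate the cross sections at threshold and drop corrections of order $\lambda^2$, $v^2/f^2$ and $m_t^2/\mchi^2$. We assume that the KK vectors and top partners are heavier than $2\mchi$. Graviton and radion couplings are suppressed by $M_{\rm Pl}e^{-L}\simeq56\TeV$ and are neglected.

The leading channel is annihilation into the Higgs doublet, that is, into $h$ and longitudinal $W$ and $Z$, through the $SU(2)_R$ tower. For any $a(z)$, the propagator from the IR brane to the point $u$ is $(2/f^2)\,G(u)$, where
\begin{equation}\label{eq:G}
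G''+s\,I^2a^2\,G=0\,,\quad G(0)=0\,,\quad G'(1)=1\,,
\end{equation}
and primes denote $d/du$. The Higgs mode is $A_z\propto1/a$, so its probability density is uniform in $u$. Both $\chi^0$ and the Higgs have $T_R^3=1/2$, and the coefficient of their current--current interaction is
\begin{equation}
C_H=\frac{\cF(s)}{4f^2}\,,\qquad \cF(s)=2\int_0^1G\,du\,.
\end{equation}
At $s=0$ we have $G=u$ and $\cF=1$, which reproduces Eq.~\eqref{eq:Z} at order $\theta^2$. In RS, $G=2\sqrt u\,J_1(y\sqrt u)/(yJ_0(y))$ with $y=\sqrt s/M$, and the whole tower sums to
\begin{equation}\label{eq:FF}
\cF=\frac{8J_2(y)}{y^2J_0(y)}\,.
\end{equation}

This result depends little on the geometry. Let $m_1$ be the mass of the lightest $SU(2)_R$ vector. For any warp factor and $0\le s<m_1^2$,
\begin{equation}\label{eq:bound}
1\le\cF(s)\le1+\Big(\frac12+\frac1{\sqrt3}\Big)\frac s{m_1^2-s}\,.
\end{equation}
To prove this, give functions vanishing at $u=0$ the inner product $\langle\phi,\psi\rangle=\int\phi'\psi'du$. Define $K$ by $\langle\phi,K\psi\rangle=\int I^2a^2\phi\psi\,du$. The Rayleigh principle gives $0\le K\le m_1^{-2}$. Equation~\eqref{eq:G} becomes $G=(1-sK)^{-1}u$, and $\cF=\langle P,G\rangle$ with $P=2u-u^2$.

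The kernel of $K$ is $\min(u,u')\,I^2a^2(u')\ge0$. Every term in the expansion of $\cF$ in powers of $s$ is therefore nonnegative, which gives the lower bound. For the upper bound, set $Q=sK(1-sK)^{-1}$ and $R=s/(m_1^2-s)$. Then $0\le Q\le R$, so $\|Q-R/2\|\le R/2$ and
\begin{equation*}
\cF-1=\langle P,Qu\rangle\le\tfrac12R\,\big(\langle P,u\rangle+\|P\|\,\|u\|\big)\,.
\end{equation*}
Inserting $\langle P,u\rangle=\|u\|=1$ and $\|P\|^2=4/3$ completes the proof.

The third-generation quarks also overlap with the KK vectors. They have $X=2/3$, with $T_R^3=0$ for $t_R$ and $T_R^3=-1/2$ for $q_L$. In units of $C_H$, their couplings to $\chi^0$ (upper sign) and $\chi^-$ (lower sign) are
\begin{equation}
e_i^\pm=4\omega_i\,(\pm T_R^3-\zeta X)\,,
\end{equation}
where $\omega_i$ is the mean of $u$ in the quark profile. A zero mode $z^{-c_i}$ with $c_i<1/2$ has $\omega_i=(1-2c_i)/(3-2c_i)$.

The charged state also annihilates through the boundary hypercharge field. Its coupling to a particle of hypercharge $Y$ is $\beta Y$ in the same units, with
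\begin{equation}
\beta=\frac{g'^2f^2}{\mchi^2\,J_0(y)\,\cF}\,,\qquad y=\frac{2\mchi}M\,.
\end{equation}
Here we have used $\cF$ for the quark form factors and ignored the variation of the hypercharge profile across the final state. Both approximations affect the total rate at the percent level.

A current--current coefficient $C$ gives $\sigma v=C^2\mchi^2/2\pi$ for each Weyl fermion, and the same for the Higgs doublet. For neutral ($n$) and charged ($c$) particle--antiparticle pairs we write $\sigma_{ij}v=a_{ij}C_H^2\mchi^2/2\pi$ and obtain
\begin{align}\label{eq:aij}
a_{nn}&=1+3(e_t^+)^2+6(e_q^+)^2\,,\qquad a_{nc}=2\,,\nonumber\\
a_{cc}&=\big(1-\tfrac\beta2\big)^2+3\big(e_t^-+\tfrac{2\beta}3\big)^2+6\big(e_q^-+\tfrac\beta6\big)^2\nonumber\\
&\quad+\big[\tfrac{17}2+2J_0^2(y)\big]\beta^2\,.
\end{align}
The value $a_{nc}=2$ is the $SU(2)_R$ group factor. The $17/2$ is $\sum Y^2$ over the UV-localized fermions, and the last term is $\chi^+\chi^-\to BB$.

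Only particle--antiparticle pairs annihilate, which supplies a factor $1/2$. The effective cross section, averaged over temperatures $T=tT_f$ below freeze-out~\cite{GS}, is
\begin{align}\label{eq:sv}
\sigma v_{\rm eff}&=\frac{\bar a\,\cF^2\,\mchi^2}{64\pi f^4}\,,\\
\bar a&=\int_0^1dt\,\frac{a_{nn}+2r\,a_{nc}+r^2a_{cc}}{(1+r)^2}\,,\quad r\simeq e^{-\Delta m/T}\,.\nonumber
\end{align}
As in Ref.~\cite{LR}, we take $T_f=\mchi/26.7$ and $\sigma v_{\rm eff}=1.95\times10^{-9}\GeV^{-2}$, or $2.3\times10^{-26}\cm^3/\mathrm s$. Then
\begin{align}\label{eq:main}
f&=1.26\TeV\;(\bar a\cF^2)^{1/4}\Big(\frac\mchi{1\TeV}\Big)^{1/2},\nonumber\\
\sigma_n&\simeq\frac{6.7\times10^{-43}\cm^2}{\bar a\cF^2}\Big(\frac{1\TeV}\mchi\Big)^2.
\end{align}

No dark-sector coupling appears in Eq.~\eqref{eq:main}. Since $a_{nn}\ge1$, $a_{nc}=2$ and $r\le1$, we have $\bar a\ge1$. With Eq.~\eqref{eq:bound}, setting $\bar a\cF^2=1$ gives a lower limit on $f$ and an upper limit on $\sigma_n$ for every warp factor and quark profile. In the other direction, Eq.~\eqref{eq:bound} shows that for $m_1\ge4.5\,\mchi$ the factor $\cF^{1/2}$ in $f$ is at most $1.13$.

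We now solve Eq.~\eqref{eq:main} in RS for $\mchi=1\TeV$, with $g^2=0.404$ and $g'^2=0.132$ at $2\TeV$. Our benchmark has $c_t=0$ and $c_q=0.4$, so that $e_t^\pm=-0.431$, $e_q^+=-0.299$ and $e_q^-=0.064$. The solution is
\begin{equation}\label{eq:bench}
f=1.58\TeV\,,\qquad M=2.82\TeV\,.
\end{equation}
To verify it, note that these values give $y=0.710$, $\cF=1.092$, $\beta=0.345$ and $(a_{nn},a_{nc},a_{cc})=(2.10,2,2.09)$. Hence $\bar a=2.06$, almost independently of $\Delta m$, and Eq.~\eqref{eq:main} returns $f=1.58\TeV$. A $10\%$ error in the freeze-out cross section would move $f$ by $2.5\%$.

\begin{table}[t]
\caption{Thermal solutions at $\mchi=1\TeV$ for three choices of third-generation profiles. The first column switches off the quark couplings to the KK vectors. The middle column is the benchmark.}
\label{tab:thermal}
\begin{ruledtabular}
\begin{tabular}{lccc}
$(\omega_t,\omega_q)$&$(0,0)$&$(\frac13,\frac1{11})$&$(\frac12,\frac16)$\\[2pt] \hline
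$\bar a$&1.54&2.06&3.0\\
$f$ [TeV]&1.48&1.58&1.73\\
$m_1=2.405M$ [TeV]&6.3&6.8&7.4\\
$1-\kappa_V$&1.4\%&1.2\%&1.0\%\\
$\sigma_n$ [$10^{-43}\cm^2$]&3.6&2.8&1.9\\
$N$ at $\delta=250\keV$&1.1&0.8&0.6
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:thermal} shows the dependence on the quark profiles. In each case the thermal value of $f$ gives about one LZ event at $\delta=250\keV$. At $\delta=300\keV$ the benchmark gives $0.11$ events, the lower edge of the $90\%$ interval for one observed event~\cite{FC}. At this mass and with the standard halo, the model therefore requires $\delta\lesssim300\keV$. These are event counts; we have not performed a fit to the LZ likelihood.

\textbf{Constraints.}---The vertex that produces the recoil also removes the excited state. Equation~\eqref{eq:Z} couples the DM current to each neutrino with coefficient $\sqrt2G_F\sin^2(\theta/2)$. Summing over flavors,
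\begin{equation}\label{eq:decay}
\Gamma(\chi_2\to\chi_1\nu\bar\nu)=\frac{G_F^2\,\delta^5}{20\pi^3}\sin^4\frac\theta2\,.
\end{equation}
The benchmark lifetime is thus $\tau\le2.6\times10^3\,$yr. The decays precede recombination and release only $10^{-7}$ of the DM energy. A loop-induced dipole of natural size $e\mchi/(16\pi^2f^2)$ would shorten $\tau$ to a fraction of a second, still long enough for $\chi_2$ to leave the detector.

Elastic scattering through the Higgs requires breaking of $SO(5)$ by the UV brane and, apart from $\delta$, arises only through loops. We estimate its size from a top-induced mass shift $(3y_t^2/16\pi^2)\,\mchi\sin^2\theta$. This gives $\sigma_{\rm SI}\sim4\times10^{-48}\cm^2$, compared with a limit of about $3\times10^{-47}\cm^2$ at $1\TeV$~\cite{LZSI}.

For solar neutrinos we also give an estimate. Capture proceeds as for the Higgsino, reduced by $\sin^4(\theta/2)=3.7\times10^{-5}$. The Higgsino rate $4\times10^{23}\,\mathrm s^{-1}$ used in Ref.~\cite{LR} becomes $C_\odot=1.5\times10^{19}\,\mathrm s^{-1}$. Capture is easier at our smaller splitting, so we allow $C_\odot$ to be as large as $10^{20}\,\mathrm s^{-1}$. If all captured particles thermalize, the annihilation rate obeys
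\begin{equation}
\Gamma_{\rm ann}\le\frac{C_\odot^2t_\odot^2}{2V}\,\langle\sigma v\rangle_\odot\,,
\end{equation}
with solar age $t_\odot=4.6\,$Gyr and thermal volume $V\simeq2\times10^{26}\cm^3$, rescaled from Ref.~\cite{LY}. The IceCube limit for $W^+W^-$, $\Gamma_{\rm ann}<1.5\times10^{19}\,\mathrm s^{-1}$~\cite{PR}, is then satisfied if $\langle\sigma v\rangle_\odot<3\times10^{-29}\cm^3/\mathrm s$.

The freeze-out channels need a $\chi_2$ or $\chi^-$ partner and are mostly unavailable in the Sun, as in other pseudo-Dirac models~\cite{DMS}. Three contributions remain.
\begin{enumerate}
\item The channels $\chi_1\chi_1\to WW,ZZ$ are smaller than for the Higgsino by about $\sin^8(\theta/2)\sim10^{-9}$.
\item The bulk admixture induces an axial coupling to top quarks, $C_A\lesssim\lambda^2C_H$. This gives $\sigma v=3C_A^2m_t^2/2\pi\lesssim5\times10^{-30}\cm^3/\mathrm s$.
\item A captured particle has about $11\,$MeV of orbital energy to lose, enough for some $45$ decays of $\chi_2$. The excited fraction is thus below $45\tau/t_\odot$, which contributes about $2\times10^{-30}\cm^3/\mathrm s$.
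\end{enumerate}
The sum is below the limit. Incomplete thermalization would lower the signal further.

In the sideband from $350$ to $590\keV$~\cite{Rodd}, the integral in Eq.~\eqref{eq:rate} is $0.085\keV$. The benchmark predicts $0.03$ events there, consistent with none observed. The smaller splitting has a modest cost inside the search window. From Table~\ref{tab:rate}, $9\%$ of the recoils lie above $210\keV$, compared with $15\%$ for the $\delta=300\keV$ of Ref.~\cite{LR}.

At the LHC, the KK gluon near $6.9\TeV$ is beyond the $t\bar t$ resonance limits, which are about $5\TeV$~\cite{CMS}. The $1\TeV$ charged partner has only electroweak production and soft decay products. The prediction $\kappa_V=0.988$ is allowed by Higgs data, whose precision is a few percent~\cite{ATLAS}.

The visible sector has the usual properties of a composite Higgs model with $v^2/f^2=0.024$. Its Higgs potential is tuned at roughly the percent level. The tree-level oblique parameter is $S=6\pi\sin^2\theta/(g^2L)=0.036$~\cite{ACP}, and a precision fit relies on top-partner loops, which can accommodate considerably larger $v^2/f^2$~\cite{GMP}. We have not specified the top-partner spectrum or the flavor structure. The dark fermions do not affect the one-loop Higgs potential, since their masses are independent of $\theta$ up to the tiny Majorana terms.

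The model can be tested in two ways. Three times the present LZ exposure should contain about two events, mostly between $120$ and $220\keV$. In addition, Eq.~\eqref{eq:sumrule} converts a measured cross section into a Higgs coupling without reference to cosmology. A Higgs factory measuring $\kappa_V$ to $0.2\%$~\cite{deBlas} would see each deviation in Table~\ref{tab:thermal} at five standard deviations or more.

\textbf{Conclusion.}---A warped explanation of the LZ event needs no dark gauge force. With the DM in a custodial doublet, the UV brane supplies the Majorana splitting, a finite hypercharge loop makes the neutral state the lightest, and one $Z$ vertex produces the recoil and depletes the excited state. The KK scale, which is an input in Ref.~\cite{LR}, here follows from the relic abundance. For $\mchi=1\TeV$ and $\delta=250\keV$ the model gives about one LZ event, together with KK vectors near $7\TeV$ and Higgs couplings to $W$ and $Z$ about $1.2\%$ below their SM values.

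\end{document}
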